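\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{data}[equation]{Data}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\kk}{\boldsymbol{k}}
\renewcommand{\contentsname}{Table of Contents}

\begin{document}

\title[Bracket powers in a diagonal hypersurface ring: a short proof]
{A short proof of the Kustin--Rahmati--Vraciu theorem on bracket powers
in a diagonal hypersurface ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
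\keywords{Diagonal hypersurface, Hilbert--Burch matrix, matrix factorization,
projective dimension, syzygy gap, Wronskian}
\subjclass[2020]{13D02, 13A35}

\begin{abstract}
Let $\kk$ be a field, $R=\kk[x,y,z]/(x^n+y^n+z^n)$, and $Q=R/(x^N,y^N,z^N)$.
Kustin, Rahmati, and Vraciu determined, in every characteristic, the pairs
$(n,N)$ for which $Q$ has finite projective dimension over $R$. We give a short,
self-contained proof of their theorem. The second syzygy module of $Q$ is cut out
of a free module of rank two by three divisibility conditions. A change of basis
either uncouples these conditions, in which case the module is free, or
identifies the module with the syzygies on three small powers of the variables.
One Wronskian estimate decides which case occurs. The argument also yields the
graded Betti numbers and the periodic part of each infinite resolution.
\end{abstract}

\maketitle
\tableofcontents

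\section{Introduction.}

Fix a field $\kk$ of characteristic $c$ and positive integers $n$ and $N$. We
study the diagonal hypersurface ring $R$ and its quotient $Q$, where
\[
R=\kk[x,y,z]/(x^n+y^n+z^n)\qquad\text{and}\qquad Q=R/(x^N,y^N,z^N).
\]
If $q$ is an integer, then $\{\frac q3\}=\lfloor\frac{q+1}3\rfloor$ denotes the
integer nearest to $\frac q3$. Our purpose is to give a short proof of the
following theorem of Kustin, Rahmati, and Vraciu \cite[Thm.~6.3]{KRV}.

\begin{maintheorem}
The $R$-module $Q$ has finite projective dimension in the following cases, and in
no others:
\begin{enumerate}
\item $N$ is a multiple of $n$;
\item $c=2$ and $N\ge n$;
\item $c=p$ is an odd prime and $|Jq-\frac Nn|<\{\frac q3\}$ for some odd integer
$J$ and some $q=p^e$ with $e\ge1$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{KRV} treats the two directions by different methods. Infinite
resolutions are built by linkage, from a polynomial identity over $\mathbb Z$ and
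estimates for the $p$-adic values of products of binomial coefficients. Finite
resolutions are obtained from a theorem of Brenner and Kaid \cite{BreK}, which
rests on Han's computation of syzygy gaps \cite{Han}. A combinatorial argument
then shows that the two methods cover all cases. The theorem is quoted and applied
in \cite{BriK} and \cite{Li}; we know of no second proof.

Write $N=an+r$ with $0\le r<n$, and let $X_1,X_2,X_3$ be the elements
$x^n,y^n,z^n$ of $R$. These are three linear forms in the polynomial ring
$\kk[X_1,X_2]$. Call a non-zero homogeneous relation $\sum A_iX_i^a=0$ over this
ring \emph{short} if
\[
2\deg A+2\le a+\#\{i : X_i \text{ divides } A_i\}.
\]
Our proof has three steps. Theorem~\ref{finite} shows that $\pd_RQ$ is finite if
$r=0$ or there is a short relation. Theorem~\ref{infinite} shows that $\pd_RQ$ is
infinite otherwise. Each of these steps amounts to a change of basis in a free
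module of rank two, and neither involves the characteristic.
Theorem~\ref{exist} lists the integers $a$ for which there is a short relation:
one removes a common factor, extracts a $q$-th root, and compares degrees in a
Wronskian. This step is the same for all primes.

No result of \cite{KRV}, \cite{BreK}, or \cite{Han} is used. We assume only
Hilbert's syzygy theorem, the Auslander--Buchsbaum formula, and basic properties
of regular sequences. As a by-product, Theorem~\ref{res} and Remark~\ref{overP}
recover the graded Betti numbers, periodic differentials, and socle degrees of
\cite[Thm.~3.5]{KRV}. The closed binomial formulas which \cite{KRV} gives for the
remaining differentials are not needed here, and we do not recover them.

Several ingredients come from earlier work. Finite resolutions are produced from
Hilbert--Burch matrices with suitably divisible entries in
\cite[Lemmas~5.4 and~5.5]{KRV}; the last paragraph of the proof of
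Theorem~\ref{finite} is a form of those lemmas. The idea of bounding syzygy gaps
by means of the Mason--Stothers theorem is due to Monsky \cite{M}, who reproved
Han's theorem in this way; see \cite{TU} for another treatment of these gaps.
Theorem~\ref{exist} can be deduced from Han's theorem, and Section~4 is a direct
application of Monsky's idea. Lemma~\ref{tate} is a special case of the
constructions of Tate \cite{T} and Eisenbud \cite{E}. Brinkmann and Kaid
\cite[Section~2]{BriK} deduce from the resolutions of \cite{KRV} that the
syzygy module is isomorphic to one with small exponents. We go in the opposite
direction: Lemma~\ref{normal} constructs such an isomorphism by hand, and the
resolution follows. Finally, Sections~2 and~3 may be viewed as an elementary
instance of the classification of rank two bundles on a projective line with three
weights; compare \cite[Thm.~4.2]{KLM}.

\section{Notation and elementary observations.}

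\begin{data}\label{data}
The following notation is used in every section. Write $N=an+r$ with
$0\le r<n$. Let $P=\kk[x,y,z]$ and $f=x^n+y^n+z^n$, so that $R=P/(f)$. We also
write $x_1,x_2,x_3$ for $x,y,z$. Put $X_i=x_i^n\in R$ and
$B=\kk[X_1,X_2]\subseteq R$; thus $X_3=-X_1-X_2$. Degrees in $B$ are computed with
$\deg X_i=1$, whereas twists refer to the standard grading of $R$. For homogeneous
elements $\alpha_i\in R$ of degree $s_i$, let
\[
\Syz(\alpha_1,\alpha_2,\alpha_3)=\ker\Big(\bigoplus_{i=1}^3R(-s_i)
\xrightarrow{[\alpha_1\ \alpha_2\ \alpha_3]}R\Big).
\]
Let $S=\Syz(x^N,y^N,z^N)$.
\end{data}

The ring $R$ is free over the polynomial ring $B$, on the monomials $x^iy^jz^l$
with $0\le i,j,l<n$. It has depth two, and any two of $x,y,z$ form a regular
sequence in it. By the Auslander--Buchsbaum formula, $\pd_RQ$ is finite if and only
if $S$ is free.

\begin{definition}\label{short}
A \emph{relation} of degree $d$ is a non-zero triple $A=(A_1,A_2,A_3)$ of forms of
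degree $d$ in $B$ with $\sum A_iX_i^a=0$. Let $\nu(A)$ be the number of indices
$i$ for which $X_i$ divides $A_i$. The relation $A$ is \emph{short} if
\[
2\deg A+2\le a+\nu(A).
\]
\end{definition}

By Hilbert's syzygy theorem, the kernel of
$[X_1^a\ X_2^a\ X_3^a]\colon B^3\to B$ is free on two relations $A,A'$. We call
such a pair a \emph{basis}. The ring $B/(X_1^a,X_2^a,X_3^a)$ has finite length, so
the numerator $1-3t^a+t^{a+\deg A}+t^{a+\deg A'}$ of its Hilbert series is
divisible by $(1-t)^2$. Differentiation at $t=1$ gives
\begin{equation}\label{sum}
\deg A+\deg A'=a.
\end{equation}
Let $\xi_1=(0,1)$, $\xi_2=(1,0)$, and $\xi_3=(1,-1)$. A form in $B$ is divisible by
$X_i$ exactly when it vanishes at $\xi_i$.

\begin{observation}\label{interp}
Let $A,A'$ be a basis, and let $I$ be a set of at most $\deg A'-\deg A+1$ indices
such that $X_i\nmid A_i$ for $i\in I$. After subtracting a multiple of $A$ from
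$A'$, one may assume that $X_i\mid A_i'$ for all $i\in I$.
\end{observation}

\begin{proof}
Assume $I\ne\emptyset$. By Lagrange interpolation, some form $h$ of degree
$\deg A'-\deg A$ satisfies $h(\xi_i)=A_i'(\xi_i)/A_i(\xi_i)$ for all $i\in I$.
Replace $A'$ with $A'-hA$.
\end{proof}

\begin{lemma}\label{key}
If $A,A'$ is a basis, then $S$ is isomorphic to the module of all pairs $(u,v)$ in
$R(-n(a+\deg A))\oplus R(-n(a+\deg A'))$ such that
\begin{equation}\label{cond}
x_i^r\mid uA_i+vA_i'\qquad\text{for } i=1,2,3.
\end{equation}
Furthermore, a form in $B$ acts on $R/(x_i^r)$ as zero if it is divisible by
$X_i$, and acts injectively otherwise.
\end{lemma}

\begin{proof}
Since $R$ is free over $B$, the pair $A,A'$ is an $R$-basis of
$\Syz(x^{an},y^{an},z^{an})$. The map $(C_i)\mapsto(x_i^rC_i)$ embeds $S$ in this
module. The image consists of the syzygies whose $i$-th entry is divisible by
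$x_i^r$ for each $i$. This proves the first assertion. For the second, note that
$x_i^r$ divides $X_i$, and that a form which is not divisible by $X_i$ is congruent
modulo $X_i$ to a non-zero scalar times a power of $X_j$, where $j\ne i$.
\end{proof}

\section{The projective dimension is finite when there is a short relation.}

\begin{theorem}\label{finite}
Adopt Data~\ref{data}. If $r=0$, or if there is a short relation, then $\pd_RQ$ is
finite.
\end{theorem}

\begin{proof}
If $r=0$, then the conditions \eqref{cond} are vacuous and $S$ is free. Otherwise,
let $A$ be a short relation of least degree.

We claim that $A$ is part of a basis. Write $A=hC+h'C'$, where $C,C'$ is a basis
and $h,h'$ are forms, and suppose that neither $h$ nor $h'$ is a non-zero constant.
If both are non-zero, then \eqref{sum} gives $2\deg A\ge a+2$, which is impossible
because $A$ is short and $\nu(A)\le3$. If, say, $h'=0$, then
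$\nu(C)\ge\nu(A)-\deg h$, and so $C$ is a short relation of smaller degree. This
proves the claim.

Let $A,A'$ be a basis. Since $A$ is short, \eqref{sum} gives
\[
\deg A'-\deg A+1=a-2\deg A+1\ge3-\nu(A).
\]
Thus Observation~\ref{interp} applies to the set of all $i$ with $X_i\nmid A_i$,
and we may assume that each $X_i$ divides $A_i$ or $A_i'$.

By Lemma~\ref{key}, each condition in \eqref{cond} is now vacuous, or says
$x_i^r\mid u$, or says $x_i^r\mid v$. Hence $S$ is a direct sum of two ideals, each
of which is $R$ or an intersection of some of the ideals $(x_i^r)$. Each variable
is regular modulo a power of any other, so such an intersection is generated by a
single monomial. Therefore $S$ is free.
\end{proof}

\section{The projective dimension is infinite in the remaining case.}

\begin{lemma}\label{normal}
Adopt Data~\ref{data}. If $r>0$ and there is no short relation, then
\[
S\cong\begin{cases}
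\Syz(x^r,y^r,z^r)(-3dn)&\text{if } a=2d,\\
\Syz(x^{n-r},y^r,z^r)(-3dn-n-r)&\text{if } a=2d+1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Every relation $A$ satisfies
\begin{equation}\label{long}
\nu(A)\le2\deg A+1-a.
\end{equation}
In particular, $\deg A\ge d$. By \eqref{sum}, the members of a basis have degrees
$d$ and $a-d$.

Suppose that $a=2d$. The relations of degree $d$, together with zero, form a
two-dimensional vector space, and $X_i\mid A_i$ is one linear condition on this
space. Choose relations $A$ and $A'$ of degree $d$ with $X_2\mid A_2$ and
$X_1\mid A_1'$. By \eqref{long}, $\nu(A)=\nu(A')=1$. So $A$ and $A'$ are not
proportional and form a basis, and we may scale $A'$ so that
$A_3'\equiv A_3 \pmod{X_3}$. The conditions \eqref{cond} become
\[
x^r\mid u,\qquad y^r\mid v,\qquad z^r\mid u+v.
\]
The required isomorphism sends $(u,v)$ to
$\big(u/x^r,\ v/y^r,\ -(u+v)/z^r\big)$.

Suppose that $a=2d+1$. Take a basis with $\deg A=d$ and $\deg A'=d+1$. By
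\eqref{long}, $\nu(A)=0$. Use Observation~\ref{interp} to arrange that
$X_1\mid A_1'$ and $X_2\mid A_2'$. Now \eqref{long} gives $\nu(A')\le2$; so
$X_3\nmid A_3'$, and we may scale $A'$ so that $A_3'\equiv X_1A_3\pmod{X_3}$. The
conditions \eqref{cond} become
\[
x^r\mid u,\qquad y^r\mid u,\qquad z^r\mid u+x^nv.
\]
Equivalently, $u=x^ry^ru_1$ for some $u_1\in R$ with $z^r\mid x^{n-r}v+y^ru_1$. The
required isomorphism sends $(u,v)$ to
$\big(v,\ u_1,\ -(x^{n-r}v+y^ru_1)/z^r\big)$.

In both cases the twist is read from Lemma~\ref{key}.
\end{proof}

The modules of Lemma~\ref{normal} have a classical resolution. For triples $\alpha$
and $\beta$, let
\[
\varphi(\alpha,\beta)=\begin{bmatrix}
0&\alpha_3&-\alpha_2&\beta_1\\
-\alpha_3&0&\alpha_1&\beta_2\\
\alpha_2&-\alpha_1&0&\beta_3\\
-\beta_1&-\beta_2&-\beta_3&0
\end{bmatrix}.
\]

\begin{lemma}\label{tate}
Let $\alpha_i=x_i^{s_i}$ and $\beta_i=x_i^{n-s_i}$, with $0<s_i<n$. The minimal
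free resolution of the $R$-module $\Syz(\alpha)$ is the infinite periodic complex
\[
\cdots\longrightarrow R^4\xrightarrow{\varphi(\beta,\alpha)}R^4
\xrightarrow{\varphi(\alpha,\beta)}R^4\xrightarrow{\varphi(\beta,\alpha)}R^4.
\]
The four generators have degrees $s_2+s_3$, $s_1+s_3$, $s_1+s_2$, and $n$, in this
order.
\end{lemma}

\begin{proof}
Over $P$, the product of the two matrices in either order is $-f$ times the
identity. So the complex is exact: if one matrix sends $\eta\in P^4$ to $f\zeta$,
then the other sends $-\zeta$ to $\eta$. The complex is minimal, and it resolves
\[
M=\im\varphi(\alpha,\beta)=\ker\varphi(\beta,\alpha)\subseteq R^4.
\]
Projection onto the first three coordinates is injective on $M$, because the last
column of $\varphi(\beta,\alpha)$ contains the regular element $\alpha_1$. The
image of $M$ is generated by $\beta$ and the three Koszul syzygies on $\alpha$.
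These generate $\Syz(\alpha)$: if $\sum C_i\alpha_i=gf$ in $P$, then $C-g\beta$ is
a syzygy on the $P$-regular sequence $\alpha$.
\end{proof}

Lemmas~\ref{normal} and~\ref{tate} together prove the following result.

\begin{theorem}\label{infinite}
Adopt Data~\ref{data}. If $r>0$ and there is no short relation, then
$\pd_RQ=\infty$.\qed
\end{theorem}

\section{The integers $a$ for which there is a short relation.}

We need the following case of the Mason--Stothers theorem. The proof is the usual
one; compare \cite{S}.

\begin{lemma}\label{wronskian}
Assume that $\kk$ is algebraically closed. Let $G_1,G_2,G_3\in B$ be pairwise
coprime forms of degree $d\ge1$ whose sum is zero. If $c=p>0$, assume that they are
not all $p$-th powers. If $j_i$ is the multiplicity of $X_i$ in $G_i$, then
$j_1+j_2+j_3\le2d+1$.
\end{lemma}

\begin{proof}
Choose linear forms $s,t$ with $B=\kk[s,t]$ and $s\nmid X_1X_2X_3G_1G_2G_3$, and
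set $s=1$. The $X_i$ become pairwise coprime polynomials in $t$ of degree one. The
$G_i$ become pairwise coprime polynomials of degree $d$ whose derivatives
$\dot G_i$ are not all zero. Let
\[
W=G_1\dot G_2-\dot G_1G_2=G_2\dot G_3-\dot G_2G_3=G_3\dot G_1-\dot G_3G_1.
\]
If $W$ were zero, then each $G_i$ would divide $\dot G_i$, and each $\dot G_i$
would vanish. So $W\ne0$. The terms of degree $2d-1$ in $W$ cancel, and
$X_i^{j_i-1}$ divides $W$ whenever $j_i\ge1$. Hence
$\sum(j_i-1)\le\deg W\le2d-2$.
\end{proof}

\begin{theorem}\label{exist}
There is a short relation if and only if $c=p>0$ and
\begin{equation}\label{near}
3\,|b-Jq|\le q-2
\end{equation}
for some $b\in\{a,a+1\}$, some odd integer $J$, and some $q=p^e$ with $e\ge1$.
\end{theorem}

\begin{proof}
Write $m^+=\max\{m,0\}$, so that $2m^+=m+|m|$. The substitution $V_i=A_iX_i^a$
shows that there is a short relation if and only if there are integers
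$b_1,b_2,b_3\in\{a,a+1\}$ and forms $V_1,V_2,V_3\in B$ of a common degree $D$, not
all zero, such that
\begin{equation}\label{V}
V_1+V_2+V_3=0,\qquad X_i^{b_i}\mid V_i,\qquad 2D+2\le b_1+b_2+b_3.
\end{equation}

($\Leftarrow$) The inequality \eqref{near} forces $J>0$. By \eqref{sum}, applied
with $J$ in place of $a$, there is a relation $C$ on $X_1^J,X_2^J,X_3^J$ with
$2\deg C\le J-1$. Take $b_i=b$ and
\[
V_i=(X_1X_2X_3)^{(b-Jq)^+}(C_iX_i^J)^q.
\]
The first two conditions of \eqref{V} are clear, and
\[
2D\le6(b-Jq)^++q(3J-1)=3b+3|b-Jq|-q\le3b-2.
\]

($\Rightarrow$) Assume \eqref{V}. These conditions persist when $\kk$ is enlarged,
so we may take $\kk$ to be algebraically closed. Let $h=\gcd(V_1,V_2,V_3)$. The
forms $V_i/h$ are pairwise coprime, because their sum is zero. They also have
positive degree. Otherwise two of the $V_i$, say $V_1$ and $V_2$, would be non-zero
scalar multiples of $h$. Then $D\ge b_1+b_2$, and \eqref{V} would give
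$b_1+b_2+2\le b_3$, whereas $b_3\le b_1+1$.

If $c=0$, let $q=1$. If $c=p>0$, let $q\ge1$ be the largest power of $p$ for which
all of the $V_i/h$ are $q$-th powers. Then
\[
V_i=hG_i^q,
\]
where the $G_i$ satisfy the hypotheses of Lemma~\ref{wronskian}. Let $d$ and $j_i$
be as in that lemma. Since $X_i^{b_i}$ divides $V_i$, we have
\[
\deg h\ge\sum(b_i-qj_i)^+.
\]
This inequality remains true if the integer $j_1$ is increased. By
Lemma~\ref{wronskian}, we may therefore assume that $j_1+j_2+j_3=2d+1$. Now
\[
2D=2\deg h+2qd\ \ge\ \sum2(b_i-qj_i)^++q\sum j_i-q
\ =\ \sum b_i+\sum|b_i-qj_i|-q,
\]
and \eqref{V} yields
\begin{equation}\label{taxi}
\sum_{i=1}^3|b_i-qj_i|\le q-2.
\end{equation}
In particular $q\ge2$; so $c=p>0$ and $q=p^e$ with $e\ge1$. For $i\ne l$, we have
$|b_i-b_l|\le1$, and \eqref{taxi} gives $|qj_i-qj_l|\le q-1$. Thus the $j_i$ have a
common value $J$, which is odd because $3J=2d+1$. If $b$ is the $b_i$ closest to
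$Jq$, then \eqref{near} follows from \eqref{taxi}.
\end{proof}

\section{The classification and the resolution of $Q$.}

\begin{theorem}\label{main}
The $R$-module $Q$ has finite projective dimension in the following cases, and in
no others:
\begin{enumerate}
\item $N$ is a multiple of $n$;
\item $c=2$ and $N\ge n$;
\item $c=p$ is an odd prime and $|Jq-\frac Nn|<\{\frac q3\}$ for some odd integer
$J$ and some $q=p^e$ with $e\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{finite} covers $r=0$, so assume that $r>0$. By Theorems~\ref{finite}
and~\ref{infinite}, $\pd_RQ$ is finite if and only if there is a short relation. By
Theorem~\ref{exist}, there is none if $c=0$. If $c=p>0$, then there is one if and
only if, for some odd $J$ and some $q=p^e$ with $e\ge1$, the distance $m$ from $Jq$
to the set $\{a,a+1\}$ satisfies $3m\le q-2$.

Since $Jq$ is an integer and $a<\frac Nn<a+1$, we have $m<|Jq-\frac Nn|<m+1$.
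Therefore
\[
3m\le q-2\iff m+1\le\left\lfloor\tfrac{q+1}3\right\rfloor
\iff\left|Jq-\tfrac Nn\right|<\left\{\tfrac q3\right\}.
\]
For odd $p$, this is condition (3). Let $p=2$. If $a\ge1$, then the even member of
$\{a,a+1\}$ has the form $Jq$, and $m=0$ for this choice. If $a=0$, then $m\ge q-1$
for every choice. So $\pd_RQ$ is finite exactly when $a\ge1$, which is
condition~(2).
\end{proof}

This completes the proof of the classification. We close by reading the resolution
of $Q$ from Section~3. As in \cite{KRV}, let $\varphi_{s,t}$ denote the matrix
$\varphi\big((x^s,y^s,z^s),(x^t,y^t,z^t)\big)$.

\begin{theorem}\label{res}
Adopt Data~\ref{data} and assume that $\pd_RQ=\infty$. Let $\rho=r$ if $a$ is even
and $\rho=n-r$ if $a$ is odd. Put $w=\frac32(N-\rho)$,
\[
F=R(-w-2\rho)^3\oplus R(-w-n),\qquad\text{and}\qquad
G=R(-w-n-\rho)^3\oplus R(-w-3\rho).
\]
Then $S\cong\Syz(x^\rho,y^\rho,z^\rho)(-w)$, and $Q$ has the minimal graded free
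resolution
\[
\cdots\longrightarrow G(-n)\xrightarrow{\varphi_{n-\rho,\rho}}F(-n)
\xrightarrow{\varphi_{\rho,n-\rho}}G\xrightarrow{\varphi_{n-\rho,\rho}}F
\longrightarrow R(-N)^3\longrightarrow R.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{finite}, Lemma~\ref{normal} applies. If $a$ is even, it gives the
asserted isomorphism. If $a=2d+1$, apply Lemma~\ref{tate} with
$\alpha=(x^\rho,y^r,z^r)$ and $\beta=(x^r,y^\rho,z^\rho)$. Reverse the order of the
rows and of the columns of $\varphi(\beta,\alpha)$, and multiply the entry in
position $(i,j)$ by $(-1)^{i+j}$. The result is $\varphi_{n-\rho,\rho}$, which
presents $\Syz(x^\rho,y^\rho,z^\rho)$. The reordered generators have degrees
$n,n,n,2r$, which are the degrees $2\rho,2\rho,2\rho,n$ shifted by $2r-n$. So the
total shift is $(3dn+n+r)+(2r-n)=w$.

In both cases Lemma~\ref{tate} now gives the resolution. It is minimal at
$F\to R(-N)^3$ because $w+2\rho$ and $w+n$ both exceed $N$.
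\end{proof}

\begin{remark}\label{overP}
Retain the hypotheses of Theorem~\ref{res}, and let $\widetilde F$ and
$\widetilde G$ be the free $P$-modules with the same twists as $F$ and $G$. The map
$\varphi_{n-\rho,\rho}\colon\widetilde G\to\widetilde F$ resolves $S$ over $P$. Two
mapping cones, applied to $0\to S\to R(-N)^3\to R\to Q\to0$, give the
$P$-resolution
\[
0\to\widetilde G\to\widetilde F\oplus P(-N-n)^3\to P(-N)^3\oplus P(-n)\to P
\]
of $Q$. The component $\widetilde G\to\widetilde F$ is
$\pm\varphi_{n-\rho,\rho}$. If $N>n$, then all other entries have positive degree.
In this case the resolution is minimal, and the socle degrees of $Q$ are
$w+n+\rho-3$ (three times) and $w+3\rho-3$. If $N<n$, then $Q$ is the complete
intersection $P/(x^N,y^N,z^N)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BreK} H.~Brenner and A.~Kaid, \emph{A note on the weak Lefschetz property
of monomial complete intersections in positive characteristic}, Collect. Math.
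\textbf{62} (2011), 85--93; arXiv:1003.0824.

\bibitem{BriK} D.~Brinkmann and A.~Kaid, \emph{Rank-$2$ syzygy bundles on Fermat
curves and an application to Hilbert--Kunz functions}, Beitr. Algebra Geom.
\textbf{57} (2016), 321--342; arXiv:1410.0872.

\bibitem{E} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with
an application to group representations}, Trans. Amer. Math. Soc. \textbf{260}
(1980), 35--64.

\bibitem{Han} C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface},
Ph.D. thesis, Brandeis University, 1991.

\bibitem{KLM} D.~Kussin, H.~Lenzing, and H.~Meltzer, \emph{Triangle singularities,
ADE-chains, and weighted projective lines}, Adv. Math. \textbf{237} (2013),
194--251; arXiv:1203.5505.

\bibitem{KRV} A.~R.~Kustin, H.~Rahmati, and A.~Vraciu, \emph{The resolution of the
bracket powers of the maximal ideal in a diagonal hypersurface ring}, J. Algebra
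\textbf{369} (2012), 256--321; arXiv:1012.1026.

\bibitem{Li} J.~Li, \emph{Asymptotic behavior of the socle of Frobenius powers},
arXiv:1204.2338.

\bibitem{M} P.~Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra
\textbf{303} (2006), 373--381.

\bibitem{S} N.~Snyder, \emph{An alternate proof of Mason's theorem}, Elem. Math.
\textbf{55} (2000), 93--94.

\bibitem{T} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois
J. Math. \textbf{1} (1957), 14--27.

\bibitem{TU} S.~Tsujie and R.~Uchiumi, \emph{Exponents of $2$-multiarrangements of
three lines over fields of positive characteristic}, arXiv:2506.07070.

\end{thebibliography}

\end{document}
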